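\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dto}{\xrightarrow{\,d\,}}
\newcommand{\pto}{\xrightarrow{\,p\,}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Li}{Li}

\title{On a conjecture of Jacquet and Janson about\\ the fluctuations of depth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
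We prove that the numbers of tree, forward, back and cross arcs for the depth-first search in a supercritical random digraph are jointly asymptotically normal. Jacquet and Janson conjectured this for geometric outdegrees. Our proof covers every outdegree distribution with finite variance and gives the covariances explicitly. It also gives a functional central limit theorem for the depth, and hence a central limit theorem for the height of the depth-first forest of an Erd\H{o}s--R\'enyi graph. Under an exponential moment condition, we find the limit laws in the critical and subcritical cases as well.
\end{abstract}

\section{Introduction}

Depth-first search (DFS) explores a digraph by following the next unexamined arc of the most recently discovered vertex that still has one. When there is no such vertex, it restarts from an undiscovered vertex. The arcs along which vertices are discovered are the tree arcs, and they form the depth-first forest. Every other arc is
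\begin{enumerate}[label=(\alph*)]
\item a loop, when its head equals its tail;
\item a forward arc, when its head is a proper descendant of its tail;
\item a back arc, when its head is a proper ancestor of its tail;
\item a cross arc, in all remaining cases.
\end{enumerate}
We write $T,L,F,B,C$ for the numbers of arcs of these five types, and $A$ for their sum. We name the vertices $1,\dots,n$ in order of discovery. Let $d_t$ be the depth of vertex $t$, and let $H=\max_t d_t$ be the height of the forest.

We use the random digraph of Knuth \cite[Section 7.4.1.2]{Knuth}. The outdegrees of the $n$ vertices are independent copies of a random variable $\eta$, and the heads of the arcs are independent and uniform. Throughout, $\eta$ has a fixed distribution with probability generating function $g$, mean $\lambda$ and finite variance $\sigma^2$. We put $\lambda_2=\E\,\eta(\eta-1)$ and assume $\lambda_2>0$, since otherwise no vertex has two arcs.

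For geometric $\eta$, Knuth conjectured that $F$ and $B$ are equal in distribution. Janson \cite{J} strengthened the conjecture to
\begin{equation}\label{eq:nie}
(L,F,B+C,T)\overset{d}{=}(L,B,F+C,T),
\end{equation}
and Nie \cite{Nie} proved it in this form. The identity does not tell us what the common distribution is. Jacquet and Janson \cite{JJ1} found the first-order asymptotics of the arc counts for geometric $\eta$, and proposed the following.

\begin{conjecture}[\cite{JJ1}]\label{conj}
For a geometric outdegree distribution, $T,F,B,C$ are jointly asymptotically normal.
\end{conjecture}

The count $B$ is governed by the depths. For geometric $\eta$, the sequence $(d_t)$ is a Markov chain, and its Gaussian fluctuations were found in \cite{JJ1}. The Markov property fails in general. The first-order depth profile was obtained by Enriquez, Faraud and M\'enard \cite{EFM} for Erd\H{o}s--R\'enyi graphs, and by Jacquet and Janson \cite{JJ2} for outdegrees with finite variance. We know of no earlier result on its fluctuations outside the geometric and shifted geometric cases.

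In this paper, we determine the joint fluctuations of the depths and the arc counts for every outdegree distribution with finite variance. We first recall the first-order profile. Let
$$w(\theta)=\lambda\theta+\log(1-\theta).$$
If $\lambda>1$, then $w$ has its maximum at $\theta_0=1-1/\lambda$ and a zero $\theta_1\in(\theta_0,1)$. For $0\le\theta\le\theta_0$, let $q=q(\theta)$ be the smallest root in $[0,1]$ of
\begin{equation}\label{eq:q}
q=\theta+(1-\theta)g(q),
\end{equation}
and put $\rho=1-g(q)$ and $\mu=(1-\theta)g'(q)$. For $0\le\theta\le\theta_1$, let $\check\theta$ be the point of $[0,\theta_0]$ with $w(\check\theta)=w(\theta)$, and define
$$\ell(\theta)=\int_0^{\check\theta}\rho(x)\,dx .$$
Put $\ell=0$ on $[\theta_1,1]$. If $\lambda\le1$, put $\theta_0=\theta_1=0$ and $\ell=0$.

\begin{theorem}\label{thm:arcs}
Let $\varphi=\int_0^{\theta_1}w$ and $\beta=\lambda\int_0^{\theta_1}\ell$. As $n\to\infty$,
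$$\frac{(T,F,B,C)-n\left(\frac\lambda2-\varphi,\ \varphi,\ \beta,\ \frac\lambda2-\beta\right)}{\sqrt n}\dto(\widehat T,\widehat F,\widehat B,\widehat C),$$
where the limit is the centered Gaussian vector \eqref{eq:limit}. Its covariance matrix is nonsingular if $\lambda>1$ and $\sigma^2>0$. Moreover,
\begin{equation}\label{eq:varF}
\Var\widehat F=\varphi+\int_0^{\theta_1}(\theta_1-x)^2\left(\sigma^2-\lambda+\frac1{(1-x)^2}\right)dx .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:depth}
Let $\lambda>1$. Jointly with Theorem \ref{thm:arcs}, the process $n^{-1/2}(d_{\lfloor n\theta\rfloor}-n\ell(\theta))$, with $d_0=0$, converges in distribution in the Skorokhod space $D[0,\theta_1)$ to the continuous Gaussian process \eqref{eq:Dhat}. Furthermore,
$$\frac{H-n\ell(\theta_0)}{\sqrt n}\dto N\left(0,\ \int_0^{\theta_0}\rho(1-\rho)\frac{1+\mu}{1-\mu}\,d\theta\right).$$
\end{theorem}

For geometric $\eta$, the last variance equals $\lambda^{-1}-\lambda^{-2}+\lambda^{-1}\log\lambda$, as in \cite{JJ1}. For Poisson $\eta$, we obtain the fluctuations of the long path studied in \cite{EFM}.

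\begin{corollary}\label{cor:ER}
Let $\lambda>1$. Run DFS in the Erd\H{o}s--R\'enyi graph or digraph with edge probability $\lambda/n$, scanning the neighbors of the vertices in independent uniform orders. With $\Li_2$ denoting the dilogarithm,
$$\frac{H-n\left(\theta_1-\Li_2(\theta_1)/\lambda\right)}{\sqrt n}\dto N\left(0,\ \theta_1(1-\theta_1)+\frac{\Li_2(\theta_1)}{\lambda}\right).$$
\end{corollary}

Janson \cite{J} observed that \eqref{eq:nie} cannot be upgraded to an exchange of $F$ and $B$ that fixes $C$, already for $n=3$. This stronger symmetry does hold in the limit.

\begin{corollary}\label{cor:sym}
For geometric $\eta$, the vectors $(\widehat T,\widehat F,\widehat B,\widehat C)$ and $(\widehat T,\widehat B,\widehat F,\widehat C)$ have the same distribution.
\end{corollary}

When $\lambda\le1$, we have $\widehat F=\widehat B=0$, and the two counts have to be examined on a smaller scale.

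\begin{theorem}\label{thm:sub}
Suppose that $\E e^{\delta\eta}<\infty$ for some $\delta>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda<1$, then $F$ and $B$ converge jointly to independent Poisson variables with means $\lambda_2\beta_0/(2\lambda^2)$ and $\beta_0$, where $\beta_0=-\log(1-\lambda)-\lambda$.
\item If $\lambda=1$, then
$$\frac{F-\frac{\sigma^2}6\log n}{\sqrt{\log n}}\dto N\left(0,\frac{\sigma^2}6\right),\qquad \frac{B-\frac13\log n}{\sqrt{\log n}}\dto N\left(0,\frac13\right),$$
jointly with Theorem \ref{thm:arcs}. These two limits and $(\widehat T,\widehat C)$ are independent.
\end{enumerate}
\end{theorem}

Thus Conjecture \ref{conj} is true for $\lambda\ge1$. For $\lambda<1$, it is true only if degenerate normal limits are allowed.

The key to the proof is to weight each ancestor of the current vertex by the probability that it would remain an ancestor forever if the fraction of discovered vertices stopped growing. The total weight is close to the depth, and it differs little from a deterministic function plus a martingale. This substitutes for the Markov property.

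Several ingredients come from earlier work. The walk that describes the stack was used in \cite{JJ2}. Reading the depth from the ladder times of a reversed walk goes back to Le Gall and Le Jan \cite{LL}, and our martingale is an inhomogeneous version of Gordin's approximation \cite{Gordin}. For Poisson $\eta$, the count $F$ essentially corresponds to the cycle rank of an Erd\H{o}s--R\'enyi graph, whose normality follows from the work of Pittel and Wormald \cite{PW}. See also \cite{BR} for the use of exploration martingales in that setting.

\section{The description of the limit}

Suppose first that $\lambda>1$, and let $\psi(z)=\sum_{k\ge0}\PP(\eta>k)z^k=(1-g(z))/(1-z)$. Then $q$ is the solution of $\psi(q)=1/(1-\theta)$. Since $\PP(\eta\ge2)\le\psi'\le\lambda_2/2$ on $[0,1]$,
\begin{equation}\label{eq:qlip}
q\text{ is increasing and Lipschitz on }[0,\theta_0],\qquad 1-q(\theta)\asymp\theta_0-\theta .
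\end{equation}
We also have
$$\rho=(1-q)\psi(q),\qquad w'=\psi(1)-\psi(q),\qquad 1-\mu=(1-q)\psi'(q)/\psi(q).$$
Hence $\rho/(1-\mu)$ and $\kappa=\rho/w'$ extend continuously to $[0,\theta_0]$. It follows that there is a function $\Lambda\in C^1[0,w(\theta_0)]$ with
\begin{equation}\label{eq:Lambda}
\ell(\theta)=\Lambda(w(\theta)),\qquad \Lambda'(w(\theta))=\kappa(\check\theta)\qquad(0\le\theta\le\theta_1).
\end{equation}

Now let $\lambda$ be arbitrary. Put $a(\theta)=1/(1-\theta)$ for $\theta<\theta_1$ and $a(\theta)=\lambda$ otherwise. Put $v(\theta)=-w'(\theta)$ and $f(\theta)=\theta-\check\theta$ for $\theta_0<\theta<\theta_1$, and $v=f=0$ otherwise. Define a symmetric matrix $\Sigma(\theta)$, indexed by the letters $A,T,F,B,D$, by $\Sigma_{AA}=\sigma^2$,
\begin{align*}
\Sigma_{TT}&=a\theta(1-\theta),&\Sigma_{FF}&=vf(1-f),&\Sigma_{BB}&=a\ell(1-\ell),\\
\Sigma_{TF}&=-vf(1-\theta),&\Sigma_{TB}&=-a\ell(1-\theta),&\Sigma_{FB}&=-vf\ell,
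\end{align*}
and, for $\theta<\theta_0$,
\begin{align*}
\Sigma_{DD}&=\rho(1-\rho)\frac{1+\mu}{1-\mu},&\Sigma_{DA}&=\frac{\lambda g(q)-qg'(q)}{1-\mu},\\
\Sigma_{DT}&=\frac{\theta\rho\mu}{1-\mu},&\Sigma_{DB}&=-\frac{\ell\rho\mu}{1-\mu}.
\end{align*}
All other entries are zero. The proof below exhibits $\Sigma$ as a limiting covariance density, so it is positive semidefinite.

Let $G=(G_A,G_T,G_F,G_B,G_D)$ be the continuous centered Gaussian process on $[0,1]$ with independent increments and covariance matrix $\int_0^\theta\Sigma$ at time $\theta$. For $0\le\theta\le\theta_1$, put
\begin{align}
Z(\theta)&=G_A(\theta)+\int_0^\theta\frac{dG_T(x)}{1-x},\notag\\
\widehat D(\theta)&=G_D(\check\theta)+\kappa(\check\theta)\bigl(Z(\theta)-Z(\check\theta)\bigr).\label{eq:Dhat}
\end{align}
Finally, with integrals over $[0,\theta_1]$ equal to zero when $\lambda\le1$, put
\begin{equation}\label{eq:limit}
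\begin{aligned}
\widehat T&=\int_0^1(1-\theta)\,dG_A-\int_0^{\theta_1}Z\,d\theta+G_T(1),&
\widehat F&=\int_0^{\theta_1}Z\,d\theta+G_F(1),\\
\widehat B&=\int_0^1\ell\,dG_A+\lambda\int_0^{\theta_1}\widehat D\,d\theta+G_B(1),&
\widehat C&=G_A(1)-\widehat T-\widehat F-\widehat B .
\end{aligned}
\end{equation}

\section{The analysis of the stack}

From now on, $K$ and $c$ denote positive constants that do not depend on $n$ or $t$. Estimates with $O_p$ and $o_p$ are uniform in $t$, and ``whp'' means with probability tending to one. We use two standard facts about triangular arrays adapted to filtrations $(\cF_t)$.
\begin{enumerate}[label=(M\arabic*)]
\item If the array $(Y_t)_{t\le n}$ is uniformly integrable, then
$$\max_k\Bigl|\sum_{t\le k}\bigl(Y_t-\E[Y_t\mid\cF_{t-1}]\bigr)\Bigr|=o_p(n).$$
This follows from truncation and Doob's inequality.
\item Suppose that vector-valued martingale differences satisfy the Lindeberg condition. If, for each $\theta$, the sum of their conditional covariance matrices up to time $n\theta$ converges in probability to a deterministic continuous function of $\theta$, then the partial sums converge in $D[0,1]$ to the continuous Gaussian martingale with that covariance. The analogous statement holds for the sum up to a single stopping time. See \cite[Theorem VIII.3.33]{JS}.
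\end{enumerate}
For differences of the form $n^{-1/2}\xi_t$ with $t\le n$, the Lindeberg condition holds whenever the $|\xi_t|^2$ are uniformly integrable.

We keep the unexamined arcs on a stack. Phase $t$ begins when vertex $t$ is discovered, and its $\eta_t$ arcs are pushed. Arcs are then popped until a tree arc is found or the stack is empty. In the latter case, $t+1$ is a new root. The $\eta_t$ are independent copies of $\eta$.

Let $U_{t,k}$ be independent uniform labels in $\{1,\dots,n\}$, independent of the outdegrees. Suppose that the $k$th arc popped in phase $t$ has tail $s$. The discovered proper descendants of $s$ are then $s+1,\dots,t$, and $s$ has $d_s\le s-1$ proper ancestors. We may therefore declare the arc to be a tree arc if $U_{t,k}>t$, a forward arc if $s<U_{t,k}\le t$, a loop if $U_{t,k}=s$, a back arc if $U_{t,k}\le d_s$, and a cross arc otherwise. Let $\cF_t$ be generated by the outdegrees and labels of the first $t$ phases.

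For $t<n$, define
$$\gamma_t=\min\{k:U_{t,k}>t\},\qquad X_t=\eta_t-\gamma_t,$$
and let $S_t=\sum_{i<t}X_i$. The steps $X_t$ are independent. We say that $\gamma_t$ and $X_t$ have parameter $\theta=t/n$, so that $\PP(\gamma_t=k)=\theta^{k-1}(1-\theta)$ and $\E X_t=w'(\theta)$.

Let $W_t$ be the size of the stack just before the arcs of $t$ are pushed. Then $W_1=0$ and $W_{t+1}=(W_t+X_t)^+$, so
$$W_t=S_t-\min_{s\le t}S_s .$$
The vertex $t+1$ is a root exactly when $S_{t+1}<\min_{s\le t}S_s$. Write $s\preceq t$ if $s$ is an ancestor of $t$ or equals $t$, and $s\prec t$ if also $s\ne t$. A new vertex is a descendant of $s$ exactly when the arc discovering it lies above the $W_s$ arcs that $s$ found on the stack. By induction on $t$, for $s\le t$,
\begin{equation}\label{eq:anc}
s\preceq t\iff S_s=\min_{s\le i\le t}S_i ,
\end{equation}
and in this case $W_t-W_s=S_t-S_s$. Note that $S_t,W_t,d_t$ are $\cF_{t-1}$-measurable.

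For an arc $e$, let $s(e)$ be its tail and $t(e)$ the phase in which it is popped. Just before its label is revealed, its conditional probabilities of being a tree, forward and back arc are
$$p^T_e=1-\frac{t(e)}n,\qquad p^F_e=\frac{t(e)-s(e)}n,\qquad p^B_e=\frac{d_{s(e)}}n .$$
Define the martingale differences
$$\xi^A_t=\eta_t-\lambda,\qquad \xi^x_t=\sum_{e:\,t(e)=t}\bigl(\one\{e\text{ has type }x\}-p^x_e\bigr)\quad(x=T,F,B),$$
and put $M^x_n(\theta)=n^{-1/2}\sum_{t\le n\theta}\xi^x_t$. Since $W_t$ counts the arcs with $s(e)<t\le t(e)$, we have $\sum_ep^F_e=\frac1n\sum_tW_t$. Hence
\begin{equation}\label{eq:decomp}
\begin{aligned}
T&=\sum_t\eta_t\Bigl(1-\frac tn\Bigr)-\frac1n\sum_tW_t+\sqrt n\,M^T_n(1),\\
F&=\frac1n\sum_tW_t+\sqrt n\,M^F_n(1),\qquad B=\frac1n\sum_t\eta_td_t+\sqrt n\,M^B_n(1).
\end{aligned}
\end{equation}

The variables $\gamma_t$ become large near $t=n$, so we also use a dominating walk. Fix $\theta^*\in(\theta_1,1)$, and define $\bar X_t$ and $\bar S_t$ with $\min\{k:U_{t,k}>\min(t,n\theta^*)\}$ in place of $\gamma_t$. Then $\bar X_t\ge X_t$, with equality for $t\le n\theta^*$. We have $\E\bar S_t=n\bar w(t/n)+O(1)$, where $\bar w$ equals $w$ on $[0,\theta^*]$ and continues linearly with slope $w'(\theta^*)<0$. By (M2), the process
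$$Z_n(\theta)=n^{-1/2}\bigl(\bar S_{\lfloor n\theta\rfloor}-n\bar w(\theta)\bigr)$$
converges to a continuous process. In particular, it is bounded in probability and asymptotically equicontinuous.

First, we show that a short piece of the stack cannot carry many ancestors. Let $N_t(x)$ be the number of $s\le t$ with $\bar S_s=\min_{s\le i\le t}\bar S_i$ and $\bar S_t-\bar S_s\le x$. Put $\Xi_t=\sup_{x\ge0}N_t(x)/(1+x)$.

\begin{theorem}\label{thm:ladder}
Each moment of $\Xi_t$ is bounded uniformly in $n$ and $t$. Whp, $N_t(x)\le K(x+\log n)$ for all $t\le n$ and $x\ge0$.
\end{theorem}

\begin{proof}
List the indices $s$ with $\bar S_s=\min_{s\le i\le t}\bar S_i$ as $t=s_0>s_1>\cdots$. The numbers $t-s_j$ are stopping times when the steps are read backward from $t$. Given the steps read down to $s_j\ge2$, the event $\bar X_{s_j-1}\ge1$ has probability at least $c_0=(1-\theta^*)\PP(\eta\ge2)$. On this event, $s_{j+1}=s_j-1$ and $\bar S_{s_{j+1}}\le\bar S_{s_j}-1$. If $N_t(x)>k$, then $s_k$ exists and the event occurs for at most $x$ indices $j<k$. Thus
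$$\PP(N_t(x)>k)\le\PP(\mathrm{Bin}(k,c_0)\le x)\le e^{-c_0k/8}\qquad(k\ge2x/c_0).$$
Both claims follow by a union bound over integers $x$, and over $t$ for the second claim.
\end{proof}

Second, we describe the stack. Put $t_0=\lfloor n\theta_0-n^{2/3}\rfloor$ if $\lambda>1$ and $t_0=1$ otherwise. Let
$$R=\max_{t_0\le s\le t\le n}(\bar S_t-\bar S_s).$$

\begin{theorem}\label{thm:stack}
Both $R$ and $\min_{t\le t_0}S_t$ are $o_p(\sqrt n)$, and
\begin{equation}\label{eq:W}
W_t=\bigl(n\bar w(t/n)+\sqrt n\,Z_n(t/n)\bigr)^++o_p(\sqrt n).
\end{equation}
The expected number of roots $t\le n\theta_1+1$ is $o(n)$.
\end{theorem}

\begin{proof}
For $t_0\le s\le t$, we have $n(\bar w(t/n)-\bar w(s/n))\le Kn^{1/3}$. For fixed $\delta>0$ and $t-s\ge\delta n$, the left side is at most $-c(\delta)n$. So whp only pairs with $t-s<\delta n$ contribute to $R$, and the equicontinuity of $Z_n$ gives $R=o_p(\sqrt n)$. Similarly, $w$ is positive on $(0,\theta_0]$, so whp the minimum $m_0=\min_{t\le t_0}S_t$ is attained before $\delta n$. Since $Z_n(0)=0$, equicontinuity gives $m_0=o_p(\sqrt n)$.

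For $t\le t_0$, both $W_t$ and $S_t^+$ lie between $S_t$ and $S_t-m_0$. For $t>t_0$, the size $W_t$ is the maximum of $S_t-m_0$ and a number in $[0,R]$. Thus $W_t=S_t^++o_p(\sqrt n)$. Whp $S_t\le\bar S_t<0$ for all $t\ge n\theta^*$, and \eqref{eq:W} follows.

The number of roots up to $n\theta_1+1$ is at most $1-\min_{t\le n\theta_1+1}S_t=O_p(\sqrt n)$. It is also at most $n$, so its expectation is $o(n)$.
\end{proof}

The function $\bar w$ is positive on $(0,\theta_1)$ and negative on $(\theta_1,1]$. Summing \eqref{eq:W} therefore gives
\begin{equation}\label{eq:area}
\frac1n\sum_tW_t=n\varphi+\sqrt n\int_0^{\theta_1}Z_n\,d\theta+o_p(\sqrt n).
\end{equation}
By \eqref{eq:anc}, an ancestor for $S$ is also an ancestor for $\bar S$. So Theorems \ref{thm:ladder} and \ref{thm:stack} give
\begin{equation}\label{eq:late}
\#\{s\preceq t:s\ge t_0\}\le N_t(R)=o_p(\sqrt n).
\end{equation}
In particular, $\max_td_t=o_p(\sqrt n)$ when $\lambda\le1$.

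\section{The analysis of the depth}

Throughout this section, $\lambda>1$. For $\theta<\theta_0$ and an integer $y$, define
$$h_\theta(y)=1-g(q)q^y\quad(y\ge0),\qquad h_\theta(y)=0\quad(y<0).$$
If $\gamma$ has parameter $\theta$, then $u(y)=\E h_\theta(y-\gamma)$ satisfies $u(0)=0$ and
$$u(y)=(1-\theta)h_\theta(y-1)+\theta u(y-1)\qquad(y\ge1).$$
By \eqref{eq:q} and induction, $u(y)=1-q^y$. Consequently,
\begin{equation}\label{eq:harm}
\E h_\theta(y+\eta-\gamma)=h_\theta(y)\qquad(y\ge0).
\end{equation}
For $s\le t\le t_0$, put
$$\Delta_{s,t}=\one\{s\preceq t\}\bigl(h_{t/n}(S_{t+1}-S_s)-h_{t/n}(S_t-S_s)\bigr),\qquad \xi^D_t=\sum_{s\le t}\Delta_{s,t}.$$
Put $\xi^D_t=0$ for $t>t_0$, and define $M_n^D$ like the other $M_n^x$. By \eqref{eq:harm}, the $\xi^D_t$ are martingale differences.

First, we show that this martingale describes the depth up to time $t_0$.

\begin{theorem}\label{thm:rise}
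The variables $(\xi^D_t)^2$ are uniformly integrable. For $t\le t_0$,
$$d_t=n\ell(t/n)+\sqrt n\,M^D_n(t/n)+o_p(\sqrt n).$$
\end{theorem}

\begin{proof}
Let $t\le t_0$. For each nonincreasing function $\chi\ge0$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_{s\preceq t}\chi(S_t-S_s)\le\Xi_t\sum_{y\ge0}\chi(y).
\end{equation}
Write $q=q(t/n)$. Since $\rho\le\lambda(1-q)$, we have
$$0\le h_{t/n}(y+1)-h_{t/n}(y)\le\lambda(1-q)q^{y^+}$$
for every integer $y$. As $X_t\ge-\gamma_t$, it follows from \eqref{eq:parts} that
$$|\xi^D_t|\le\lambda(1-q)|X_t|\sum_{s\preceq t}q^{(S_t-S_s-\gamma_t)^+}\le\lambda\,\Xi_t(\eta_t+\gamma_t)(1+\gamma_t).$$
Here $\Xi_t,\eta_t,\gamma_t$ are independent, $\eta_t$ has a fixed law with finite variance, and the other two have bounded moments of every order. This proves uniform integrability. In particular, $\max_t|\xi_t^D|=o_p(\sqrt n)$.

Now let $\Phi_t=\sum_{s\prec t}h_{t/n}(S_t-S_s)$. By \eqref{eq:parts}, \eqref{eq:qlip} and Theorem \ref{thm:ladder},
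$$0\le d_t-\Phi_t\le\frac{\Xi_t}{1-q(t/n)}=O_p(n^{1/3}\log n).$$
The proper ancestors of $t+1$ are the vertices $s\preceq t$ with $S_{t+1}\ge S_s$. Since $h_\theta(0)=\rho(\theta)$, for $t<t_0$ we obtain
$$\Phi_{t+1}-\Phi_t=\rho(t/n)+\xi^D_t+Q_t,\qquad Q_t=\sum_{s\prec t+1}\bigl(h_{(t+1)/n}-h_{t/n}\bigr)(S_{t+1}-S_s).$$
Put $\varepsilon=1-q((t+1)/n)$. By \eqref{eq:qlip}, for $y\ge0$,
$$\bigl|h_{(t+1)/n}(y)-h_{t/n}(y)\bigr|\le\frac Kn(1+y)(1-\varepsilon)^{(y-1)^+}\le\frac K{n\varepsilon}\Bigl(1-\frac\varepsilon2\Bigr)^y .$$
Thus $|Q_t|\le K\,\Xi_{t+1}/(n\varepsilon^2)$ by \eqref{eq:parts}, and
$$\sum_{t<t_0}\E|Q_t|\le K\sum_{t\le t_0}\frac n{(n\theta_0-t)^2}=O(n^{1/3}).$$
Finally, $\Phi_1=0$ and $\sum_{i<t}\rho(i/n)=n\ell(t/n)+O(1)$. Summing the increments of $\Phi$ completes the proof.
\end{proof}

Second, we compute the covariances. For $t\le n\theta^*$, let
$$\zeta^T_t=1-(1-t/n)\gamma_t,\qquad \zeta_t^A=\xi_t^A,\qquad \zeta_t^D=\xi_t^D.$$

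\begin{theorem}\label{thm:cov}
For $y\in\{D,A,T\}$, each continuous function $\chi$ on $[0,\theta_0]$ and each $\theta\le\theta_0$,
$$\frac1n\sum_{t\le n\theta}\chi(t/n)\,\E[\xi^D_t\zeta^y_t\mid\cF_{t-1}]\pto\int_0^\theta\chi(x)\Sigma_{Dy}(x)\,dx .$$
\end{theorem}

\begin{proof}
The products $\xi^D_t\zeta^y_t$ are uniformly integrable. So we may drop the conditional expectations by (M1), and it suffices to treat $\theta<\theta_0$.

Fix $z\in(q(\theta),1)$. For a step $X$ with parameter $x\le\theta$, we have $x\le q(x)<z$ and
$$\E z^X=\frac{(1-x)g(z)}{z-x}\le\alpha<1,$$
where $\alpha$ does not depend on $x$. Indeed, $x+(1-x)g(z)<z$ for $q(x)<z<1$ by strict convexity. Since $1-h_x(j)\le z^{j^+}$ for all integers $j$, we have $\Delta_{s,t}^2\le z^{S_t-S_s-\gamma_t}$. Hence
\begin{equation}\label{eq:decay}
\E\Delta_{s,t}^2\le K\alpha^{t-s}\qquad(s\le t\le n\theta).
\end{equation}
So $\xi^D_t$ is approximated in $L^2$, uniformly as $m\to\infty$, by $\sum_{s\ge t-m}\Delta_{s,t}$. This sum is bounded and depends only on $X_{t-m},\dots,X_t$. We apply the weak law of large numbers for $m$-dependent arrays, and then let $m\to\infty$. The required limit is then the integral of $\chi(x)\,\E[\xi^D_0\zeta^y_0]$, where the expectation is computed for a two-sided walk all of whose steps have parameter $x$. We call this the walk frozen at $x$. For it, we use $h_x$ at all times and define $\preceq$ by \eqref{eq:anc}. The bound \eqref{eq:decay} still holds.

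It remains to evaluate these expectations for $0<x<\theta_0$. The frozen walk has positive drift. By \eqref{eq:harm} and optional stopping, $h_x(j)$ is the probability that it never becomes negative when started at $j$. Let
$$J_s=\one\{S_t\ge S_s\text{ for all }t\ge s\}.$$
Then $\E J_s=\rho$ and $\Delta_{s,t}=\E[J_s\mid\cF_t]-\E[J_s\mid\cF_{t-1}]$. Orthogonality of martingale differences and stationarity give
$$\E(\xi^D_0)^2=\sum_{k\in\mathbb Z}\Cov(J_0,J_k),\quad \E\xi^D_0\eta_0=\sum_{k\ge0}\Cov(J_0,\eta_k),\quad \E\xi^D_0\gamma_0=\sum_{k\ge0}\Cov(J_0,\gamma_k).$$
The rearrangements are justified by \eqref{eq:decay}.

Let $\nu=\inf\{k\ge1:S_k<S_0\}$, so that $J_0=\one\{\nu=\infty\}$. This is the size of the subtree of vertex $0$. That subtree is a Galton--Watson tree in which a vertex has $\eta$ arcs, each leading to a child with probability $1-x$. Its extinction probability is $g(q)=1-\rho$. Conditioned on extinction, it is again a Galton--Watson tree, and a vertex has on average $qg'(q)/g(q)$ arcs and $\mu$ children. Therefore
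$$\E[\nu;\nu<\infty]=\frac{g(q)}{1-\mu},\qquad \E\Bigl[\sum_{0\le k<\nu}\eta_k;\ \nu<\infty\Bigr]=\frac{qg'(q)}{1-\mu}.$$

For $k\ge0$, the event $\{J_0=J_k=1\}$ is the intersection of the independent events $\{\nu>k\}$ and $\{J_k=1\}$. So $\Cov(J_0,J_k)=\rho\,\PP(k<\nu<\infty)$, and
$$\E(\xi_0^D)^2=\rho\left(\frac{2(1-\rho)}{1-\mu}-(1-\rho)\right)=\Sigma_{DD}.$$
Since $\{\nu\le k\}$ is independent of $\eta_k$, we have $\Cov(J_0,\eta_k)=\E[\lambda-\eta_k;\,k<\nu<\infty]$. Summing over $k$ gives $\E\xi^D_0\eta_0=\Sigma_{DA}$.

The same argument applies to $\gamma_k$. On $\{\nu<\infty\}$, we have $\sum_{0\le k<\nu}(\gamma_k-\eta_k)=S_0-S_\nu$. By lack of memory, this overshoot has conditional mean $1/(1-x)$. Using $q-g(q)=x\rho$, we get
$$\E\xi^D_0\gamma_0=\frac{g(q)}{(1-x)(1-\mu)}-\frac{qg'(q)}{1-\mu}-\frac{g(q)}{1-x}=-\frac{x\rho\mu}{(1-x)(1-\mu)}.$$
Multiplying by $-(1-x)$ gives $\E\xi^D_0\zeta^T_0=\Sigma_{DT}$.
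\end{proof}

By (M2), the process $M^D_n$ converges to $G_D$, so it is bounded in probability and asymptotically equicontinuous. Finally, we extend Theorem \ref{thm:rise} to the whole search. For $\theta\le\theta_1$, put
$$D_n(\theta)=M^D_n(\check\theta)+\kappa(\check\theta)\bigl(Z_n(\theta)-Z_n(\check\theta)\bigr).$$

\begin{theorem}\label{thm:profile}
We have $d_t=n\ell(t/n)+O_p(\sqrt n)$ for $t\le n$. For each fixed $\delta>0$,
$$d_t=\begin{cases}n\ell(t/n)+\sqrt n\,D_n(t/n)+o_p(\sqrt n),&t\le n(\theta_1-\delta),\\ o_p(\sqrt n),&t\ge n(\theta_1+\delta).\end{cases}$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rise}, we need only consider $t>t_0$. We may assume that $\theta_1+\delta<\theta^*$. Write $\theta=t/n$.

Consider first the vertices $t$ with no ancestor in $[1,t_0]$. For them, $d_t=o_p(\sqrt n)$ by \eqref{eq:late}, and $W_t\le R$. Hence $\bar w(\theta)^+=O_p(n^{-1/2})$ by \eqref{eq:W}. So whp none of them has $\theta\le\theta_1-\delta$. Moreover, $\ell(\theta)=O_p(n^{-1/2})$ by \eqref{eq:Lambda}, which proves the claims for these vertices.

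For any other $t$, let $r$ be its last ancestor in $[1,t_0]$, and let $r'>t_0$ be the child of $r$ with $r'\preceq t$. The difference $S_{r'}-S_r$ counts the arcs of $r$ that remain on the stack when $r'$ is discovered. Thus $0\le S_t-S_r\le\eta_r+R$. Finite variance gives $\max_i\eta_i=o_p(\sqrt n)$. Together with \eqref{eq:late}, this yields
$$S_t=S_r+o_p(\sqrt n),\qquad d_t=d_r+o_p(\sqrt n).$$
Since $S_r\ge\min_{i\le t_0}S_i=o_p(\sqrt n)$, whp none of these vertices has $\theta\ge\theta_1+\delta$. With $x=r/n$, we obtain
\begin{equation}\label{eq:match}
w(x)-w(\theta)=n^{-1/2}\bigl(Z_n(\theta)-Z_n(x)+o_p(1)\bigr).
\end{equation}

If $\theta>\theta_1$, then $w(\theta)<0\le w(x)$. So $w(x)$ and $\ell(x)$ are $O_p(n^{-1/2})$, and $d_t=O_p(\sqrt n)$ by Theorem \ref{thm:rise}.

If $\theta\le\theta_1$, then \eqref{eq:match} gives $x-\check\theta=o_p(1)$, because $w$ has a continuous inverse on $[0,\theta_0]$. The derivative $\Lambda'$ in \eqref{eq:Lambda} is uniformly continuous. Hence \eqref{eq:match} and the equicontinuity of $Z_n$ give
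$$n\ell(x)=n\ell(\theta)+\sqrt n\,\kappa(\check\theta)\bigl(Z_n(\theta)-Z_n(\check\theta)\bigr)+o_p(\sqrt n).$$
Now apply Theorem \ref{thm:rise} to $d_r$, and use $M^D_n(x)=M^D_n(\check\theta)+o_p(1)$.
\end{proof}

\section{The proof of the central limit theorems}

In this section, $\lambda$ is arbitrary, and we put $\xi^D_t=0$ if $\lambda\le1$. By Theorem \ref{thm:profile} and \eqref{eq:late}, uniformly over the arcs,
\begin{equation}\label{eq:pB}
p^B_e=\ell(s(e)/n)+o_p(1).
\end{equation}

First, we determine when the arcs are pushed and popped.

\begin{theorem}\label{thm:measure}
For each continuous function $\chi$ on $[0,1]^2$ and each $\theta\in[0,1]$,
$$\frac1n\sum_{e:\,t(e)\le n\theta}\chi\Bigl(\frac{s(e)}n,\frac{t(e)}n\Bigr)\pto\int_0^\theta\bigl[(a-v)\chi(x,x)+v\,\chi(x-f,x)\bigr]dx,$$
where $a,v,f$ are evaluated at $x$.
\end{theorem}

\begin{proof}
Let $\pi_n$ be the measure with mass $1/n$ at $(s(e)/n,t(e)/n)$ for each arc $e$. It is supported on the triangle $\{(y,x):0\le y\le x\le1\}$.

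The number of arcs popped before phase $t$ is $\sum_{i<t}\eta_i-W_t$, and the total number is $\sum_i\eta_i$. By \eqref{eq:W}, the distribution function of the second marginal of $\pi_n$ converges uniformly in probability to $\lambda x-\bar w(x)^+=\int_0^xa$.

For $s\le t$, the number of arcs with $s(e)<s$ and $t(e)\ge t$ is $\min_{s\le i\le t}W_i$. Since $\bar w^+$ is unimodal, it follows that
$$\pi_n\bigl([0,y)\times[x,1]\bigr)\pto\min\bigl(\bar w(y)^+,\bar w(x)^+\bigr)$$
uniformly in $y\le x$. The measure $v(x)\,dx$ on the curve $(\check x,x)$, $\theta_0<x<\theta_1$, gives exactly these masses to these rectangles. The rectangles determine any weak limit of $\pi_n$ off the diagonal, and the second marginal then determines it on the diagonal. Passing to almost surely convergent subsequences shows that $\pi_n$ converges weakly in probability to the stated measure. Its second marginal has no atoms, so the theorem follows.
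\end{proof}

Second, we identify the joint limit of the five martingales.

\begin{theorem}\label{thm:fclt}
We have $(M^A_n,M^T_n,M^F_n,M^B_n,M^D_n)\dto G$ in $D[0,1]$. Jointly with this, $Z_n\dto Z$ on $[0,\theta_1]$.
\end{theorem}

\begin{proof}
Condition on $\cF_{t-1}$ and $\eta_t$, and reveal the labels of phase $t$ one at a time. Each of $\xi^T_t,\xi^F_t,\xi^B_t$ is then a sum of martingale differences. Hence, for $x,y\in\{T,F,B\}$, we have $\E[\xi^A_t\xi^x_t\mid\cF_{t-1}]=0$ and
\begin{equation}\label{eq:multi}
\E[\xi^x_t\xi^y_t\mid\cF_{t-1}]=\E\Bigl[\sum_{e:\,t(e)=t}\bigl(\one\{x=y\}p^x_e-p^x_ep^y_e\bigr)\Bigm|\cF_{t-1}\Bigr].
\end{equation}

The variable $A/n$ is uniformly integrable. So a sum of bounded terms over the arcs that is $o_p(n)$ has expectation $o(n)$. By Theorem \ref{thm:measure} and \eqref{eq:pB},
$$\E\sum_{e:\,t(e)>n\theta^*}(p^F_e+p^B_e)=o(n).$$
By Doob's inequality, we may therefore replace $\xi^F_t$ and $\xi^B_t$ by zero for $t>n\theta^*$.

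At most $\gamma_t$ arcs are popped in phase $t<n$. Thus $|\xi^F_t|,|\xi^B_t|\le\gamma_t$ and $|\xi^T_t|\le1+(1-t/n)\gamma_t$, while $\xi^T_n=0$. After the replacement, all five differences have uniformly integrable squares. The sums inside \eqref{eq:multi} are uniformly integrable too, being bounded by $\gamma_t$ for $t\le n\theta^*$, and by $(1-t/n)\gamma_t$ when $x=y=T$.

By (M1), we may remove the conditional expectation on the right of \eqref{eq:multi} after summing over $t$. Theorem \ref{thm:measure}, \eqref{eq:pB} and the identity $\ell(\check\theta)=\ell(\theta)$ now give the entries of $\Sigma$ indexed by $T,F,B$. The entries $\Sigma_{DD}$ and $\Sigma_{DA}$ are given by Theorem \ref{thm:cov}.

It remains to pair $\xi^D_t$ with $\xi^T_t,\xi^F_t,\xi^B_t$, which concerns only $\lambda>1$ and $t\le t_0$. Put $m_t=\lfloor n\ell(t/n)\rfloor\le t$ and
$$\zeta^F_t=0,\qquad\zeta^B_t=\sum_{k\le\gamma_t}\Bigl(\one\{U_{t,k}\le m_t\}-\frac{m_t}n\Bigr).$$
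Exactly $\gamma_t$ arcs are popped in phase $t$ unless $t+1$ is a root. By Theorem \ref{thm:stack} and the Cauchy--Schwarz inequality,
$$\sum_{t\le n\theta_1}\E[\gamma_t^2;\ t+1\text{ is a root}]=o(n).$$
In particular,
\begin{equation}\label{eq:Tz}
\sum_{t\le n\theta_1}\E(\xi^T_t-\zeta^T_t)^2=o(n).
\end{equation}
Using orthogonality within each phase once more, we also get
$$\sum_{t\le t_0}\E\bigl[(\xi^F_t)^2+(\xi^B_t-\zeta^B_t)^2\bigr]\le2\,\E\sum_{e:\,t(e)\le t_0}\Bigl(p^F_e+\Bigl|p^B_e-\frac{m_{t(e)}}n\Bigr|\Bigr)+o(n)=o(n).$$
The last step uses \eqref{eq:pB} and Theorem \ref{thm:measure}, as $v=0$ on $[0,\theta_0]$. By the Cauchy--Schwarz inequality, we may replace $\xi^x_t$ by $\zeta^x_t$ when computing the covariation with $\xi^D_t$. This gives $\Sigma_{DF}=0$, and Theorem \ref{thm:cov} gives $\Sigma_{DT}$.

Given $\cF_{t-1},\eta_t,\gamma_t$, the variable $\xi_t^D$ is determined, and the first $\gamma_t-1$ labels are uniform on $\{1,\dots,t\}$. Hence
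$$\E[\zeta^B_t\mid\cF_{t-1},\eta_t,\gamma_t]=(\gamma_t-1)\frac{m_t}t-\gamma_t\frac{m_t}n=-\frac{m_t}t\,\zeta^T_t .$$
Theorem \ref{thm:cov} with $\chi(x)=-\ell(x)/x$ gives $\Sigma_{DB}$. The first claim now follows from (M2).

For the second claim, note that $X_t-\E X_t=\xi^A_t+\zeta^T_t/(1-t/n)$. By \eqref{eq:Tz} and Doob's inequality, uniformly on $[0,\theta_1]$,
$$Z_n(\theta)=M^A_n(\theta)+\int_0^\theta\frac{dM^T_n(x)}{1-x}+o_p(1).$$
Integration by parts shows that the integral is a continuous functional of $M_n^T$ in the uniform norm.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Theorem \ref{thm:fclt} gives $D_n\dto\widehat D$, so the functional limit follows from Theorem \ref{thm:profile}. The function $\ell$ has a unique maximum at $\theta_0$. Thus every vertex $t$ of maximal depth satisfies $t/n=\theta_0+o_p(1)$. By the equicontinuity of $D_n$,
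$$H=n\ell(\theta_0)+\sqrt n\,D_n(\theta_0)+o_p(\sqrt n).$$
Finally, $\widehat D(\theta_0)=G_D(\theta_0)$ has variance $\int_0^{\theta_0}\Sigma_{DD}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
Write
$$\frac1n\sum_t\eta_td_t=\frac\lambda n\sum_td_t+\sum_t\ell(t/n)\xi^A_t+\sum_t\Bigl(\frac{d_t}n-\ell(t/n)\Bigr)\xi^A_t .$$
The last sum is a martingale whose variance is $o(n)$ by bounded convergence. By Theorem \ref{thm:profile}, or by \eqref{eq:late} if $\lambda\le1$, the first term equals
$$n\beta+\lambda\sqrt n\int_0^{\theta_1}D_n\,d\theta+o_p(\sqrt n).$$
Substitute this and \eqref{eq:area} into \eqref{eq:decomp}, and apply Theorem \ref{thm:fclt}. The weights $\ell(\theta)$ and $1-\theta$ are continuous and of bounded variation, so the integrals against $M_n^A$ converge too. We obtain the joint limits $\widehat T,\widehat F,\widehat B$ in \eqref{eq:limit}. The limit of $C=A-T-F-B-L$ follows because $\E L=\lambda$.

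To prove \eqref{eq:varF}, write $\widehat F=\int_0^{\theta_1}(\theta_1-x)\,dZ(x)+G_F(1)$. Then
$$\Var\widehat F=\int_0^{\theta_1}(\theta_1-x)^2\Bigl(\sigma^2+\frac x{(1-x)^2}\Bigr)dx+\int_{\theta_0}^{\theta_1}vf\bigl(1-f-2(\theta_1-x)\bigr)dx .$$
By Fubini's theorem, $\int_{\theta_0}^{\theta_1}v(x)\int_{\check x}^x\chi(y)\,dy\,dx=\int_0^{\theta_1}\chi w$ for continuous $\chi$. With $\chi(y)=1-2(\theta_1-y)$, this and an integration by parts show that the second integral above equals $\varphi-\int_0^{\theta_1}(\theta_1-x)^2w'(x)\,dx$. This gives \eqref{eq:varF}.

Finally, let $\lambda>1$ and $\sigma^2>0$, and suppose that
$$\alpha_AG_A(1)+\alpha_T\widehat T+\alpha_F\widehat F+\alpha_B\widehat B=0.$$
The left side is the integral of a deterministic vector against $dG$. Its variance density on $(\theta_1,1)$ is
$$\sigma^2\bigl(\alpha_A+\alpha_T(1-\theta)\bigr)^2+\alpha_T^2\lambda\theta(1-\theta),$$
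so $\alpha_A=\alpha_T=0$. On $(\theta_0,\theta_1)$, the coefficients of $dG_F$ and $dG_B$ are $\alpha_F$ and $\alpha_B$, and the $(T,F,B)$ block of $\Sigma$ is uncorrelated with the other coordinates. This block dominates $v$ times the covariance matrix of the indicators of three disjoint events with probabilities $1-\theta$, $f$ and $\ell$. These probabilities are positive, and their sum $1-\check\theta+\ell(\check\theta)$ is less than one. So the block is positive definite, and $\alpha_F=\alpha_B=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ER}]
Take Poisson outdegrees with mean $\lambda_n=-n\log(1-\lambda/n)$. Deleting loops and repeated arcs does not change the forest, and it leaves the Erd\H{o}s--R\'enyi digraph with uniformly ordered neighbors. The forest depends only on tests of pairs from a discovered to an undiscovered vertex. No unordered pair is tested twice, so the forest has the same law in the undirected graph.

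Since $n(\lambda_n-\lambda)=O(1)$, replacing $\lambda_n$ by $\lambda$ changes the law of the outdegree sequence by $o(1)$ in total variation. So Theorem \ref{thm:depth} applies with $g(z)=e^{\lambda(z-1)}$. With $m=\lambda(1-\theta)$, we have
$$1-\rho=e^{-m\rho},\qquad\mu=m(1-\rho),\qquad\frac{d\rho}{dm}=\frac{\rho(1-\rho)}{1-\mu},$$
and $\rho$ decreases from $\theta_1$ to $0$ on $[0,\theta_0]$. Thus
$$\ell(\theta_0)=\theta_1-\frac1\lambda\int_0^{\theta_1}m\,d\rho=\theta_1-\frac{\Li_2(\theta_1)}\lambda,$$
and the variance is
$$\frac1\lambda\int_0^{\theta_1}\Bigl(1-\frac{(1-\rho)\log(1-\rho)}\rho\Bigr)d\rho=\frac{\Li_2(\theta_1)}\lambda+\theta_1(1-\theta_1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
By \eqref{eq:nie}, the vectors $(A,T,F)$ and $(A,T,B)$ have the same distribution. So $\varphi=\beta$, and $(G_A(1),\widehat T,\widehat F)$ and $(G_A(1),\widehat T,\widehat B)$ have the same covariance matrix. The only other entry in the covariance matrix of $(G_A(1),\widehat T,\widehat F,\widehat B)$ is $\Cov(\widehat F,\widehat B)$, which is symmetric. Hence this Gaussian vector is invariant under exchanging its last two coordinates. The exchange fixes $\widehat C$.
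\end{proof}

\section{The proof in the critical and subcritical cases}

Throughout this section, $\lambda\le1$, $\eta$ has an exponential moment, and $\theta^*=1/2$. First, we estimate the compensators of $F$ and $B$.

\begin{theorem}\label{thm:comp}
If $\lambda<1$, then $\sum_ep^F_e\pto\lambda_2\beta_0/(2\lambda^2)$ and $\sum_ep^B_e\pto\beta_0$. If $\lambda=1$, then
$$\sum_ep^F_e=\frac{\sigma^2}6\log n+O_p(\log\log n),\qquad\sum_ep^B_e=\frac13\log n+O_p(\log\log n).$$
\end{theorem}

\begin{proof}
Let $\varepsilon_t=1-\lambda(1-t/n)\ge t/n$. We have $\E\bar X_i\le-c\varepsilon_i$, and the average of $\varepsilon_i$ over $t-j\le i<t$ is at least $\varepsilon_t/2$. The steps $\bar X_i$ have uniformly bounded exponential moments. So, when $z$ is a sufficiently small constant multiple of $\varepsilon_t$,
$$\E e^{z(\bar S_t-\bar S_{t-j})}\le e^{-c\varepsilon_t^2j}\qquad(0\le j<t).$$
Put $\bar W_t=\max_{s\le t}(\bar S_t-\bar S_s)$. The maximal inequality for the normalized exponential martingale in $j$ gives
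\begin{equation}\label{eq:tails}
\PP(\bar W_t\ge x)\le e^{-c\varepsilon_tx},\qquad\PP(\bar S_t\ge\bar S_{t-j}\text{ for some }j>k)\le e^{-c\varepsilon_t^2k}.
\end{equation}
Doob's inequality also gives $\|\bar W_t\|_4\le K\sqrt t$. Let $V_t$ denote either $W_t$ or $d_t$. Since $W_t\le\bar W_t$ and $d_t\le\Xi_t(1+\bar W_t)$,
\begin{equation}\label{eq:V}
\|V_t\|_2\le K\min(\sqrt t,\ 1/\varepsilon_t).
\end{equation}
It follows that the martingale $\frac1n\sum_t(\eta_t-\lambda)d_t$ has variance $O(n^{-2/3})$. So it suffices to estimate $\frac1n\sum_tV_t$.

Put $t_1=\lceil n^{2/3}\log^2n\rceil$. By \eqref{eq:V}, the terms with $t<t_1$ contribute $o(1)$ in $L^1$ if $\lambda<1$, and $O(\log\log n)$ if $\lambda=1$. For $t\ge t_1$, put $k_t=\lceil\varepsilon_t^{-2}\log^2n\rceil$. Then $k_t=o(t)$ uniformly, and
\begin{equation}\label{eq:small}
\frac1{n^2}\sum_{t\ge t_1}\frac{k_t}{\varepsilon_t^2}=O\Bigl(\frac{n^2\log^2n}{t_1^3}\Bigr)=o(1).
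\end{equation}
Let $V'_t$ be the version of $V_t$ that uses only the indices $s\ge t-k_t$, that is,
$$\max_{t-k_t\le s\le t}(S_t-S_s)\qquad\text{or}\qquad\#\{s\prec t:s\ge t-k_t\}.$$
By \eqref{eq:tails} and \eqref{eq:V}, we have $\E|V_t-V'_t|=o(n^{-2})$. The variable $V'_t$ is independent of $V'_i$ for $i\le t-k_t$, and $\varepsilon_i\asymp\varepsilon_t$ for $t-k_t\le i\le t$. So \eqref{eq:V} and \eqref{eq:small} show that $\frac1n\sum_{t\ge t_1}V'_t$ has variance $o(1)$.

To find its mean, consider the walk frozen at $\theta\in(0,1)$, and put $m=\lambda(1-\theta)<1$. This walk describes the stationary exploration of a sequence of subcritical Galton--Watson trees. By stationarity, the mean depth equals the mean number of proper descendants of a vertex. Likewise, the mean stack size equals the mean of $\sum_e(t(e)-s(e))$ over the arcs of one vertex. The summand counts the vertices discovered through earlier arcs of that vertex, and each arc yields $(1-\theta)/(1-m)$ vertices on average. The two means are therefore
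\begin{equation}\label{eq:frozen}
\frac m{1-m}\qquad\text{and}\qquad\frac{\lambda_2}2\cdot\frac{1-\theta}{1-m}.
\end{equation}

The variable $V'_t$ is nondecreasing in each step, and the steps decrease stochastically with their parameter. Thus $\E V'_t$ lies between its values for the walks frozen at $(t-1)/n$ and $(t-k_t)/n$. The bounds \eqref{eq:tails} and $\|V_t\|_2\le K/\varepsilon_t$ hold for these walks as well, so removing their truncation costs $o(n^{-2})$. Both functions in \eqref{eq:frozen} have derivative $O((1-m)^{-2})$. Hence $\E V'_t$ equals the corresponding function at $\theta=t/n$, up to an error $O(k_t/(n\varepsilon_t^2))$. By \eqref{eq:small}, the errors contribute $o(1)$ in total.

It remains to integrate \eqref{eq:frozen} over $[t_1/n,1]$, and to multiply the first integral by $\lambda$. For $\lambda<1$, use $\int_0^\lambda\frac m{1-m}\,dm=\beta_0$. For $\lambda=1$, use $\lambda_2=\sigma^2$ and $\log(n/t_1)=\frac13\log n+O(\log\log n)$.
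\end{proof}

Finally, we pass from the compensators to the counts.

\begin{proof}[Proof of Theorem \ref{thm:sub}]
We have $\max_ep^B_e\pto0$ by \eqref{eq:late}. Also $\max_ep^F_e\pto0$, because $\bar S_{t(e)}\ge\bar S_{s(e)}$ and $\bar w$ is strictly decreasing. Refine the filtration so that each step reveals either one outdegree or the label of one arc.

For (a), fix $x,y\in(0,1]$. The running product over the examined arcs of
$$\frac{x^{\one\{e\text{ is forward}\}}\,y^{\one\{e\text{ is back}\}}}{1-(1-x)p^F_e-(1-y)p^B_e}$$
is a martingale with mean one. Stop it just before an arc that has $p^F_e+p^B_e>1/2$, or that would make the running sum of $p^F_e+p^B_e$ exceed its limit by more than one. The stopped martingale is uniformly bounded, and whp the stopping does not occur. By Theorem \ref{thm:comp}, the product of the denominators converges in probability to
$$\exp\bigl(-(1-x)\lambda_2\beta_0/(2\lambda^2)-(1-y)\beta_0\bigr).$$
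Therefore $\E x^Fy^B$ has the same limit, which proves (a).

For (b), the martingales $F-\sum_ep^F_e$ and $B-\sum_ep^B_e$ have bounded increments in the refined filtration. By Theorem \ref{thm:comp}, their predictable quadratic variations are $(\sigma^2/6+o_p(1))\log n$ and $(1/3+o_p(1))\log n$. Their covariation is $-\sum_ep^F_ep^B_e=o_p(\log n)$. Their covariations with $T-\sum_ep^T_e$ are $O_p(\log n)=o_p(\sqrt{n\log n})$, and they are orthogonal to the outdegree martingales. Apply (M2), at the end of the search, to these two martingales divided by $\sqrt{\log n}$, together with $M^T_n(1)$, $M^A_n(1)$ and $\int_0^1(1-\theta)\,dM_n^A$. The result follows from \eqref{eq:decomp} and Theorem \ref{thm:comp}.
\end{proof}

\end{document}
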